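\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\mathcal O}

\title[Two weight compactness by a change of weights]{Two weight compactness of commutators\\ by a change of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lacey and Li: for $\sigma,\lambda\in A_p$ and $\nu=(\sigma/\lambda)^{1/p}$, the commutator of $b\in BMO_\nu$ with a Riesz transform, or with any non-degenerate Calder\'on--Zygmund operator, is compact from $L^p(\sigma)$ to $L^p(\lambda)$ exactly when $b\in VMO_\nu$. Sufficiency is deduced from the statement of Bloom's inequality, applied to perturbed weights, with no return to its proof and no truncation of the kernel. Necessity comes from one test function for each ball. Symbols and kernels may be complex valued.
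\end{abstract}

\maketitle

\section{Introduction}

A weight on $\R^d$ is a locally integrable function $\sigma$ with $\sigma>0$ almost everywhere, and $L^p(\sigma)$ is the Lebesgue space of the measure $\sigma\,dx$. We are concerned with the commutator $[b,T]f=b\,Tf-T(bf)$ of a singular integral $T$, acting between two such spaces.

Without weights, commutators of Riesz transforms are bounded for symbols in $BMO$ \cite{CRW} and compact for symbols in $VMO$ \cite{U}, and both conditions are necessary. Bloom \cite{B} found that for the Hilbert transform and $\sigma,\lambda\in A_p$, boundedness from $L^p(\sigma)$ to $L^p(\lambda)$ is governed by the space $BMO_\nu$, where $\nu=(\sigma/\lambda)^{1/p}$ (the definitions are in Section~\ref{s:pre}). His inequality was extended to Calder\'on--Zygmund operators on $\R^d$ in \cite{ST,HLW,LOR}. Lacey and Li \cite{LL} then settled the question of compactness. The purpose of this note is to give a simpler proof of their theorem.

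\begin{theorem}\label{t:main}
Let $1<p<\infty$, $\sigma,\lambda\in A_p$, $\nu=(\sigma/\lambda)^{1/p}$ and $b\in BMO_\nu(\R^d)$. For each Riesz transform $R_j$, $1\le j\le d$, the commutator $[b,R_j]\colon L^p(\sigma)\to L^p(\lambda)$ is compact if and only if $b\in VMO_\nu(\R^d)$.
\end{theorem}

The classical route, approximation of $b$ by smooth functions, is closed: when $d\ge2$, a function in $C_0^\infty$ need not belong to $BMO_\nu$ \cite{LL}. The proofs of sufficiency known to us therefore go inside a proof of Bloom's inequality and keep track of the cubes which contribute to it. Lacey and Li cut the kernel into four pieces and appeal to the argument of \cite{HLW}. Chen, Lacey, Li and Vempati \cite{CLLV} decompose the sparse operators that dominate the commutator. Hyt\"onen, Oikari and Sinko \cite{HOS} combine the splitting of the kernel with sparse bounds, and the recent matrix weighted theorem of Li, Liang, Shen and Wick \cite{LLSW} rests on truncations and localized convex body domination. Lacey and Li asked whether one could instead extrapolate, as in \cite{HL}. Liu, Wu and Yang \cite{LWY} did so, but under a hypothesis on $b$ which appears to be stronger than $b\in VMO_\nu$ when $d\geq2$; see the discussion in \cite{HOS}.

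We use only the statement of Bloom's inequality, and we treat general kernels, as in \cite{LL}. A \emph{Calder\'on--Zygmund operator} is a bounded operator $T$ on $L^2(\R^d)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f\in C_0^\infty$, where $|K(x,y)|\le C|x-y|^{-d}$ and, for some $0<\delta\le1$,
\begin{equation}\label{e:smooth}
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le \frac{C|h|^\delta}{|x-y|^{d+\delta}}
\end{equation}
whenever $|x-y|>2|h|$.

\begin{theorem}\label{t:suff}
Let $p,\sigma,\lambda,\nu$ be as in Theorem~\ref{t:main}. If $T$ is a Calder\'on--Zygmund operator and $b\in VMO_\nu(\R^d)$, then $[b,T]\colon L^p(\sigma)\to L^p(\lambda)$ is compact.
\end{theorem}

The idea is that a $VMO_\nu$ function stays in weighted $BMO$, with about the same norm, when $\nu$ is lowered to $\epsilon\nu$ on a set $E$ that is small or far away. Bloom's inequality for the new weights then says that the part of $[b,T]$ which involves $E$ has norm $O(\epsilon)$. Choose $E$ as in Lusin's theorem. What remains is a finite union of disjoint compact sets on each of which $b$ is almost constant, and there the commutator does not see the singularity of the kernel.

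For the converse, call $T$ \emph{non-degenerate} if there are $c_0,C_0>0$ with this property: to each $x\in\R^d$ and $r>0$ there corresponds a point $y$ with
\begin{equation}\label{e:nondeg}
r\le|x-y|<C_0r\qquad\text{and}\qquad |K(x,y)|\ge \frac1{c_0r^d}.
\end{equation}

\begin{theorem}\label{t:nece}
Let $p,\sigma,\lambda,\nu$ be as in Theorem~\ref{t:main}, let $T$ be a non-degenerate Calder\'on--Zygmund operator, and let $b\in BMO_\nu(\R^d)$. If $[b,T]\colon L^p(\sigma)\to L^p(\lambda)$ is compact, then $b\in VMO_\nu(\R^d)$.
\end{theorem}

Here the oscillation of $b$ on a ball is bounded by the action of $[b,T]$ on a single unit vector, and these vectors tend weakly to zero as the balls degenerate. No medians and no disjointly supported sequences are needed.

\begin{remark}
Several ingredients are borrowed. Multiplying an $A_p$ weight by the exponential of a small $BMO$ function goes back to \cite{CRW}, and Hyt\"onen \cite{H1} applied Bloom's inequality to such weights in order to bound iterated commutators. Cutoffs made from the logarithm of a maximal function were used by Jones and Journ\'e \cite{JJ}. Proving compactness by discarding small sets is classical for integral operators \cite{KZPS}. Lemma~\ref{l:test} is a streamlined dual form of Hyt\"onen's approximate weak factorization \cite{H2}, which was applied to this problem in \cite{HOS}, and weakly null test functions are also used in \cite{LLSW}. The step that we have not found elsewhere is Lemma~\ref{l:tail}, by way of a change of weights, together with its use alongside Lusin's theorem.
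\end{remark}

Section~\ref{s:pre} contains the definitions and the results that we quote, and Section~\ref{s:proof} contains the proofs. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$, $p$, $T$, $[\sigma]_{A_p}$ and $[\lambda]_{A_p}$. A norm $\|\cdot\|$ without subscript is the operator norm from $L^p(\sigma)$ to $L^p(\lambda)$.

\section{Preliminaries}\label{s:pre}

For a ball $B$ we write $r_B$ for the radius, $f_B=|B|^{-1}\int_Bf$, and $w(B)=\int_Bw$.

\begin{definition}
Let $1<p<\infty$, and for a weight $w$ put $w'=w^{1-p'}$. Then $w\in A_p$ means that $[w]_{A_p}=\sup_B\, w_B\,(w'_B)^{p-1}<\infty$.
\end{definition}

We use the following textbook facts \cite[Chapter 7]{G}. If $w\in A_p$, then $w'\in A_{p'}$, both weights are doubling, and there are $C,\theta>0$ such that $v=w$ and $v=w'$ satisfy
\begin{equation}\label{e:Ainfty}
\frac{v(E)}{v(B)}\le C\Bigl(\frac{|E|}{|B|}\Bigr)^{\theta}\qquad\text{for all balls $B$ and measurable } E\subset B.
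\end{equation}
Also $\log^+|x|\in BMO$, and $\log Mg\in BMO$ whenever the Hardy--Littlewood maximal function $Mg$ is positive and finite almost everywhere (Coifman--Rochberg \cite{CR}).

Since $\nu=\sigma^{1/p}(\lambda')^{1/p'}$ and $\nu^{-1}=\lambda^{1/p}(\sigma')^{1/p'}$, H\"older's inequality shows that $\nu\in A_2$, with $[\nu]_{A_2}\le([\sigma]_{A_p}[\lambda]_{A_p})^{1/p}$. It also gives $1\le\nu_B(\nu^{-1})_B\le\nu_B\,\lambda_B^{1/p}(\sigma'_B)^{1/p'}$. Multiplying this by $\sigma(B)^{1/p}\lambda'(B)^{1/p'}$, we get
\begin{equation}\label{e:nu}
\sigma(B)^{1/p}\lambda'(B)^{1/p'}\lesssim\nu(B).
\end{equation}

\begin{definition}
For $b\in L^1_{\rm loc}(\R^d)$ and a weight $\nu$, let
\[
\osc_\nu(b;B)=\frac1{\nu(B)}\int_B|b-b_B|\,dx,\qquad \|b\|_{BMO_\nu}=\sup_B\osc_\nu(b;B).
\]
The space $BMO_\nu$ consists of those $b$ for which this supremum is finite. Such a $b$ is in $VMO_\nu$ if $\osc_\nu(b;B)$ tends to zero, uniformly, in each of three limits: $r_B\to0$, $r_B\to\infty$, and $\operatorname{dist}(0,B)\to\infty$.
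\end{definition}

Let $\mathcal B_R$ be the family of balls $B\subset B(0,R)$ with $r_B\ge1/R$. A ball with $1/R\le r_B\le R$ and $\operatorname{dist}(0,B)\le R$ belongs to $\mathcal B_{3R}$. So the three conditions together are equivalent to
\begin{equation}\label{e:vmo}
\lim_{R\to\infty}\ \sup_{B\notin\mathcal B_R}\osc_\nu(b;B)=0 .
\end{equation}

A Calder\'on--Zygmund operator maps $L^1$ to $L^{1,\infty}$, and its kernel representation holds almost everywhere off the support of any compactly supported $f\in L^1$. Hence $[b,T]f$ is defined for $b\in L^1_{\rm loc}$ and bounded, compactly supported $f$. It extends to $L^p(\sigma)$ by Bloom's inequality, which we quote from \cite[Theorem 1.4]{LOR}.

\begin{theorem}[Bloom's inequality]\label{t:bloom}
Let $T$ be a Calder\'on--Zygmund operator and $1<p<\infty$. Let $[v]_{A_p},[w]_{A_p}\le L$ and $\mu=(v/w)^{1/p}$. Then for $a\in BMO_\mu$,
\[
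\|[a,T]f\|_{L^p(w)}\le C(d,p,T,L)\,\|a\|_{BMO_\mu}\|f\|_{L^p(v)}.
\]
\end{theorem}

Cubes are used in place of balls in \cite{LOR}. This only changes the constant, because $[\mu]_{A_2}\le L^{2/p}$.

\section{Proof of the main result: Theorem~\ref{t:main}}\label{s:proof}

The kernel of $R_j$ is a multiple of $(x_j-y_j)/|x-y|^{d+1}$, and satisfies \eqref{e:nondeg} with $y=x+re_j$. Thus Theorem~\ref{t:main} is contained in Theorems~\ref{t:suff} and~\ref{t:nece}.

\subsection{Sufficiency}

We first note that a bounded perturbation with small oscillation does little harm to an $A_p$ weight. It matters that the bound does not depend on $N$.

\begin{lemma}\label{l:weight}
If $w\in A_p$, and $\phi_n$ are real functions with $|\phi_n|\le N$ and $\|\phi_n\|_{BMO}\to0$, then $\limsup_n\,[we^{\phi_n}]_{A_p}\le e^2[w]_{A_p}$.
\end{lemma}

\begin{proof}
Given a ball $B$, let $c=(\phi_n)_B$. By Chebyshev's inequality, $|\phi_n-c|\le1$ on $B$ outside a set of measure at most $\|\phi_n\|_{BMO}|B|$, and on that set $|\phi_n-c|\le2N$. By \eqref{e:Ainfty}, uniformly in $B$,
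\[
\int_Bwe^{\phi_n-c}\le(e+o(1))\,w(B),\qquad
\int_B(we^{\phi_n-c})^{1-p'}\le(e^{p'-1}+o(1))\,w'(B).
\]
The factor $e^{-c}$ cancels in the $A_p$ product, and $(p'-1)(p-1)=1$.
\end{proof}

The next lemma is the only place where vanishing oscillation is used.

\begin{lemma}\label{l:tail}
Let $b\in VMO_\nu$, and let $E_n\subset\R^d$, $n\ge2$, be measurable sets with $|E_n\cap B(0,n)|\le2^{-n}$. Then
\[
\|\one_{E_n}[b,T]\|+\|[b,T]\one_{E_n}\|\to0 .
\]
\end{lemma}

\begin{proof}
Assume that $\|b\|_{BMO_\nu}\le1$. The function $h=\sum_nn\one_{E_n\cap B(0,n)}$ is integrable, so
\[
\psi(x)=\log M(1+h)(x)+\log^+|x|
\]
is a non-negative $BMO$ function. Almost everywhere on $E_n$ we have $\psi\ge\log n$, by the first term inside $B(0,n)$ and by the second outside. Fix $0<\epsilon<1$, and put
\[
u_n=\epsilon^{\min\{1,\,\psi/\log n\}}.
\]
Then, almost everywhere, $\epsilon\le u_n\le1$, $u_n\to1$, and $u_n=\epsilon$ on $E_n$. Truncation at most doubles the $BMO$ norm, so $\|\log u_n\|_{BMO}\to0$. By Lemma~\ref{l:weight}, for large $n$,
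\begin{equation}\label{e:newAp}
[\lambda u_n^{-p}]_{A_p}\le8[\lambda]_{A_p}\qquad\text{and}\qquad[\sigma u_n^p]_{A_p}\le8[\sigma]_{A_p}.
\end{equation}

The two pairs $(\sigma,\lambda u_n^{-p})$ and $(\sigma u_n^p,\lambda)$ have the same Bloom weight $\nu_n=u_n\nu$. We claim that for large $n$,
\begin{equation}\label{e:newBMO}
\|b\|_{BMO_{\nu_n}}\le2 .
\end{equation}
By \eqref{e:vmo} there is an $R$ such that every $B\notin\mathcal B_R$ satisfies
\[
\int_B|b-b_B|\le\epsilon\,\nu(B)\le\nu_n(B).
\]
For $B\in\mathcal B_R$, the numbers $\nu(B)$ are bounded below by $\min_{|x|\le R}\nu(B(x,1/R))>0$, while
\[
\nu(B)-\nu_n(B)\le\int_{B(0,R)}(1-u_n)\,\nu\longrightarrow0
\]
by dominated convergence. So for large $n$, all $B\in\mathcal B_R$ satisfy $\int_B|b-b_B|\le\nu(B)\le2\nu_n(B)$. This proves \eqref{e:newBMO}.

Now apply Theorem~\ref{t:bloom} to both pairs. For large $n$ it gives
\[
\|u_n^{-1}[b,T]f\|_{L^p(\lambda)}\lesssim\|f\|_{L^p(\sigma)},\qquad
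\|[b,T]f\|_{L^p(\lambda)}\lesssim\|u_nf\|_{L^p(\sigma)},
\]
and by \eqref{e:newAp} and \eqref{e:newBMO} the constants are independent of $\epsilon$ and $n$. Since $u_n=\epsilon$ on $E_n$, the first inequality yields $\|\one_{E_n}[b,T]\|\lesssim\epsilon$, and the second yields $\|[b,T]\one_{E_n}\|\lesssim\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:suff}]
Let $\{c_i\}$ be a dense sequence in $\mathbb C$, and fix $n\ge2$. For almost every $x\in B(0,n)$ there is a first index $i$ with $|b(x)-c_i|\le\nu(x)/n$. Up to a null set, this partitions $B(0,n)$ into countably many measurable sets. Keep finitely many of them, and shrink each to a compact subset. We obtain disjoint compact sets $F_1,\dots,F_m$, with union $G_n$, such that
\[
|b-c_i|\le\nu/n\ \text{ on }F_i,\qquad |B(0,n)\setminus G_n|\le2^{-n}.
\]
Put $E_n=\R^d\setminus G_n$ and $a_n=\sum_i(b-c_i)\one_{F_i}$. Since $b=a_n+\sum_ic_i\one_{F_i}$ on $G_n$,
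\begin{equation}\label{e:split}
\begin{split}
[b,T]={}&\one_{E_n}[b,T]+\one_{G_n}[b,T]\one_{E_n}+\one_{G_n}[a_n,T]\one_{G_n}\\
&+\sum_{i\ne k}(c_i-c_k)\,\one_{F_i}T\one_{F_k}.
\end{split}
\end{equation}
The first two terms tend to zero in norm by Lemma~\ref{l:tail}. So does the third, by Theorem~\ref{t:bloom}, because $|a_n|\le\nu/n$ implies $\|a_n\|_{BMO_\nu}\le2/n$.

It remains to see that $\one_{F_i}T\one_{F_k}$ is compact for $i\neq k$. The two sets are a positive distance apart, so $K$ is bounded on $F_i\times F_k$, and $\sigma'(F_k)<\infty$. If $f_l\to0$ weakly in $L^p(\sigma)$, the functions $\int_{F_k}K(x,y)f_l(y)\,dy$ are therefore uniformly bounded on $F_i$ and tend to zero at each point of $F_i$. As $\lambda(F_i)<\infty$, they tend to zero in $L^p(F_i,\lambda)$. This is compactness, since $L^p(\sigma)$ is reflexive. Hence $[b,T]$ is a norm limit of compact operators.
\end{proof}

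\subsection{Necessity}

\begin{lemma}\label{l:test}
Let $T$ be non-degenerate and $b\in BMO_\nu$. For each ball $B$ there are a ball $\widetilde B$ of the same radius, with $\operatorname{dist}(B,\widetilde B)\lesssim r_B$, and a function $f$ with $|f|=\one_{\widetilde B}$, such that
\[
\osc_\nu(b;B)\lesssim\sigma(\widetilde B)^{-1/p}\,\|[b,T]f\|_{L^p(\lambda)}.
\]
\end{lemma}

\begin{proof}
Write $B=B(x_0,r)$, and let $A\ge4$. Apply \eqref{e:nondeg} at the point $x_0$ and the scale $Ar$ to get $y_0$. Put $\widetilde B=B(y_0,r)$ and $\kappa=K(x_0,y_0)$. On $B\times\widetilde B$, \eqref{e:smooth} gives $|K-\kappa|\lesssim A^{-\delta}(Ar)^{-d}\lesssim A^{-\delta}|\kappa|$. Fix $A$, depending only on $d$ and $T$, so large that $|K-\kappa|\le|\kappa|/6$ there. Note that $|\kappa||B|\gtrsim1$. Set
\[
J=\max\Bigl\{\int_B|b-b_{\widetilde B}|,\ \int_{\widetilde B}|b-b_B|\Bigr\}.
\]
Then $|B||b_B-b_{\widetilde B}|\le J$, so the triangle inequality gives
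\[
\int_B|b-b_B|\le2J,\qquad \int_B\int_{\widetilde B}|b(x)-b(y)|\,dy\,dx\le3|B|J .
\]
There are functions with $|f|=\one_{\widetilde B}$ and $|g|=\one_B$ for which
\[
\int_B\int_{\widetilde B}(b(x)-b(y))f(y)g(x)\,dy\,dx=|B|J .
\]
Indeed, if $J$ is the first entry of the maximum, take $f=\one_{\widetilde B}$ and $g(b-b_{\widetilde B})=|b-b_{\widetilde B}|$ on $B$. Otherwise take $g=\one_B$ and $f(b_B-b)=|b_B-b|$ on $\widetilde B$. Writing $K=\kappa+(K-\kappa)$, we find
\[
\Bigl|\int_Bg\,[b,T]f\Bigr|\ge|\kappa||B|J-\frac{|\kappa|}6\cdot3|B|J=\frac12|\kappa||B|J\gtrsim\int_B|b-b_B| .
\]
The left side is at most $\lambda'(B)^{1/p'}\|[b,T]f\|_{L^p(\lambda)}$. Finally, $\lambda'(B)^{1/p'}\lesssim\nu(B)\,\sigma(\widetilde B)^{-1/p}$ by \eqref{e:nu} and the doubling of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nece}]
If \eqref{e:vmo} fails, there are balls $B_n\notin\mathcal B_n$ with $\inf_n\osc_\nu(b;B_n)>0$. Passing to a subsequence, we may assume that their radii either tend to infinity or stay bounded. Lemma~\ref{l:test} provides unit vectors $f_n\in L^p(\sigma)$, with $|f_n|=\sigma(\widetilde B_n)^{-1/p}\one_{\widetilde B_n}$, such that $\inf_n\|[b,T]f_n\|_{L^p(\lambda)}>0$. For a fixed ball $D$,
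\[
\int_D|f_n|\,\sigma=\sigma(\widetilde B_n\cap D)^{1/p'}\Bigl(\frac{\sigma(\widetilde B_n\cap D)}{\sigma(\widetilde B_n)}\Bigr)^{1/p},
\]
and both factors are bounded. If the radii tend to infinity, the second factor tends to zero by \eqref{e:Ainfty}. If they stay bounded, then for each large $n$ either $r_{B_n}<1/n$ or $\widetilde B_n$ misses $D$, so the first factor tends to zero. Bounded functions of compact support are dense in $L^{p'}(\sigma)$, and so $f_n\to0$ weakly in $L^p(\sigma)$. Compactness now forces $\|[b,T]f_n\|_{L^p(\lambda)}\to0$, which is a contradiction.
\end{proof}

\begin{remark}
The argument is quantitative. Let $\|b\|_{BMO_\nu}=1$, and let $\ell$ be the limit on the left of \eqref{e:vmo}. The proof of Lemma~\ref{l:tail} applies to every $\epsilon\in(\ell,1)$, so by \eqref{e:split} the distance from $[b,T]$ to the compact operators is $\lesssim\ell$. (For $\ell=1$ this is Theorem~\ref{t:bloom}.) When $T$ is non-degenerate, the last proof shows that this distance is also $\gtrsim\ell$. Essential norm estimates of this kind, for matrix weights, are in \cite{LLSW}.
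\end{remark}

\end{document}
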